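# Quantum Text Classification with a Near-Optimal Number of Shots

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper determines how many circuit executions, or shots, are needed to classify densely encoded text. Earlier work fitted sentiment classifiers into a few qubits by amplitude encoding, and left open how the cost of kernel estimation would grow.

For documents encoded on $q$ qubits with margin $\gamma$, we show that a quantum kernel classifier needs $\min\{4^q,\gamma^{-2}\}/(\varepsilon\gamma^4)$ shots in the worst case to reach test error $\varepsilon$, and that this many suffice, up to logarithmic factors. The lower bound covers every adaptive use of the kernel circuit, even with unlimited labelled data and with the test document available from the start. It assumes only that $2^q$ and $1/\gamma$ exceed a logarithmic threshold. When $2^q\le\gamma^{-2}$, measuring the same states directly beats every kernel classifier by a factor of $\gamma^{-2}$, again up to logarithms. This is optimal among methods that train on copies of the states before seeing the test document. No experiments are reported.

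## 1. Introduction, Motivation, and Outline

The first text classifiers run on quantum computers handled short artificial sentences [1], and some spent a qubit on every word [2]. Alexander and Widdows [3] reduced this cost by storing averaged word vectors in amplitudes and passing them to a quantum support vector machine (QSVM) [4]. In simulation, four qubits gave an average accuracy of 62% on collections of 50 movie reviews. Memory has remained a central theme, most recently in the streaming methods of Zhao et al. [5].

A small register must still be measured many times. The review experiments in [3] used 10,000 shots per kernel entry, which comes to 7.8 million shots for the pairs among 40 training documents. The authors asked how many shots such encodings need, and warned that the cost could become serious for larger collections.

There are now several partial answers. QSVM training is robust to sampling noise [6], and $O(M^{4.67})$ shots reproduce the exact QSVM on $M$ examples to fixed accuracy [7]. Shots can be saved by exploiting margins [8], adaptive allocation [9, 10], or low rank [11]. The optimal cost of evaluating an already trained model is also known [12]. To our knowledge, the least total number of shots needed to reach a given test error has not been determined. Without it, one cannot tell whether to look for a better training algorithm or for a different measurement.

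This paper finds that number up to logarithmic factors, and then shows how to spend fewer shots by changing the measurement. Section 2 sets out the model. Section 3 describes a kernel classifier adapted from Clarkson, Hazan, and Woodruff [13]. Section 4 contains the main contribution, a proof that no kernel classifier does substantially better. Section 5 treats direct measurement, and the remaining sections compare and discuss the results.

## 2. Background: Encodings, Margins, and Shots

### 2.1 Featurizers

A quantum featurizer maps a document to a unit vector $x\in\mathbb C^N$, where $N=2^q$. Write $\rho_x=xx^*$. The associated kernel is

$$\kappa(x,x')=|\langle x,x'\rangle|^2=\operatorname{tr}(\rho_x\rho_{x'}).$$

In amplitude encoding, $x$ is the normalized real embedding of the document. Our upper bounds hold for every featurizer. Our lower bounds use only real vectors, so they hold for amplitude encoding.

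### 2.2 Classifiers

A kernel expansion $\sum_i\alpha_i\kappa(x_i,x)$ is a quadratic form $x^*Wx$. A distribution of documents with labels $y\in\{\pm1\}$ has *margin* $\gamma$ if some Hermitian $W$ with Frobenius norm $\|W\|_F\le1$ satisfies

$$y\,x^*Wx\ge\gamma\quad\text{almost surely.}$$

This is the usual SVM margin for the kernel $\kappa$.

Linear text classifiers fit this definition after a standard padding step. Suppose unit embeddings $v$ satisfy $y(\langle w,v\rangle+b)\ge2\gamma$, with $\|w\|^2+b^2\le1$. Encode $v$ as $x=(1,v)/\sqrt2$. Then

$$W=\begin{pmatrix}b&w^T/2\\ w/2&0\end{pmatrix}$$

gives margin $\gamma$. A 300-dimensional embedding needs nine qubits in this form.

### 2.3 Learners Used in this Paper

A learner has an unlimited sequence of independent training documents $x_1,x_2,\dots$ and an independent test document $x_0$, all from the same distribution. It sees the training labels for free and must predict $y_0$. It obtains information about the vectors only through shots, of which it uses at most $T$ in total. Its *error* is the probability of a wrong prediction, taken over all randomness. Classical computation is unrestricted.

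- A **kernel learner** spends a shot by choosing two documents and receiving a fresh bit with mean $\kappa(x_i,x_j)$. This bit records whether the kernel circuit of [3, 4] returned the all-zero string. Each choice may depend on earlier outcomes and may include the test document.
- A **direct learner** spends a shot by choosing one document and receiving one copy of its state, which it may store or measure as it wishes. Each choice is classical and may depend on earlier outcomes.

Throughout, $0<\gamma\le1$ and $0<\varepsilon\le1/16$, and

$$D=\min\{4^q,\gamma^{-2}\},\qquad \Lambda=C_0\ln\frac1{\gamma\varepsilon},$$

where $C_0$ is a sufficiently large absolute constant. The letters $c,C$ denote positive absolute constants that may change between occurrences. A tilde on $O$, $\Omega$ or $\Theta$ hides powers of $\Lambda$ and, in Theorem 3, of $q$.

### 2.4 From Training Data to Test Data

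Both of our classifiers use a standard type of margin bound. We include a proof of the form needed here.

**Lemma 1.** Let $\zeta,\zeta_1,\dots,\zeta_M$ be independent and identically distributed in the unit ball of $\mathbb R^d$. Let $\theta,\nu,\delta\in(0,1)$, and suppose

$$M\ge \frac C\nu\Big(\min\{d,\theta^{-2}\}\ln(2M)+\ln\frac1\delta\Big).$$

With probability at least $1-\delta$, the following holds for all $\|w\|\le1$ and $u\in[0,1]$. If at most $\nu M$ indices have $\langle w,\zeta_i\rangle<u+\theta$, then $\Pr(\langle w,\zeta\rangle<u-\theta)\le4\nu$.

*Proof.* Call a point *high* if $\langle w,\zeta\rangle\ge u+\theta$ and *low* if $\langle w,\zeta\rangle<u-\theta$. Suppose some $(w,u)$ violates the claim. By Chebyshev's inequality, a second sample of size $M$ then contains at least $2\nu M$ low points with probability at least $1/2$.

Fix the $2M$ points. By the perceptron convergence theorem, the high and low points are separated by a signed sum of at most $4/\theta^2$ of the vectors $(\zeta_i,1)$. Hence there is a family of at most $(4M+1)^{4/\theta^2}$ subsets such that, for every $(w,u)$, some member contains all low points and no high point. By Sauer's lemma, halfspaces give another such family, of size at most $(2M+1)^{d+1}$. Use the smaller family. Neither depends on how the points are divided between the samples.

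In the event above, some member has at most $\nu M$ points in the first sample and at least $2\nu M$ in the second. If its size is $n$, then $n\ge2\nu M$ and the two counts differ by at least $n/3$. Swap corresponding points of the two samples independently at random. By Hoeffding's inequality, a given member is this unbalanced with probability at most $e^{-n/18}\le e^{-\nu M/9}$. A union bound finishes the proof. ∎

We apply the lemma to $\zeta=y\rho_x$ in the real space of Hermitian matrices, which has dimension $4^q$. Fix

$$M=\lceil CD\Lambda/\varepsilon\rceil,$$

with $C$ large enough for the lemma to apply when $\theta\ge\gamma/32$ and $\nu=\delta=\varepsilon/8$. Note that $\ln M=O(\Lambda)$.

## 3. Single-Shot Kernel Approach

The usual QSVM estimates the whole kernel matrix before training. At the precision of order $\gamma^2$ used below, that takes $\tilde O(M^2/\gamma^4)$ shots. A factor of $M$ can be saved by feeding single outcomes to a multiplicative-weights method. The idea of doing this with unbiased kernel estimates comes from [13]. We also cap the weights so that some documents may violate the margin, an aim shared by the method of [14].

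Let $\nu=\varepsilon/8$ and $R=\lceil C\Lambda/\gamma^4\rceil$. Let $\mathcal P$ be the set of probability vectors on the $M$ training documents with all entries at most $1/(\nu M)$. For $t=1,\dots,R$:

1. Choose $p_t\in\mathcal P$ to minimize
$$\sum_{t'<t}\langle p,\ell_{t'}\rangle+\sqrt{R/\ln(1/\nu)}\ \sum_ip_i\ln(Mp_i).$$
2. Draw an index $j_t$ from $p_t$.
3. For each $i$, run one shot on $(x_i,x_{j_t})$. If its outcome is $X_{t,i}$, set $\ell_{t,i}=y_iy_{j_t}X_{t,i}$.

To classify a new document, run one shot against each of $x_{j_1},\dots,x_{j_R}$. Multiply the outcomes by the labels $y_{j_t}$ and return the sign of their sum.

Real reviews are seldom perfectly separable, so we analyze the method under a weaker condition on the training sample:

$$\frac1M\sum_{i=1}^M\max\Big\{0,\ 1-\frac{y_i\,x_i^*Wx_i}{\gamma}\Big\}\le\frac\nu2\quad\text{for some Hermitian }W\text{ with }\|W\|_F\le1.\tag{1}$$

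**Theorem 1.** This kernel learner uses $O(D\Lambda^2/(\varepsilon\gamma^4))$ shots for training and $O(\Lambda/\gamma^4)$ for each prediction. For any distribution, the probability that (1) holds and the prediction is wrong is at most $\varepsilon$. In particular, the error is at most $\varepsilon$ on every distribution with margin $\gamma$.

*Proof.* The shot counts are $MR$ and $R$. Put

$$G_t=\sum_ip_{t,i}y_i\rho_{x_i},\qquad \bar G=\frac1R\sum_tG_t,\qquad A=\frac1R\sum_t\|G_t\|_F^2,\qquad F=\frac1R\sum_ty_{j_t}\rho_{x_{j_t}},$$

and let $f(x)=x^*Fx$. Condition (1) and the cap on the weights give $\operatorname{tr}(WG_t)\ge\gamma/2$. Thus $A\ge\gamma^2/4$.

Given earlier rounds, $\langle p_t,\ell_t\rangle$ has mean $\|G_t\|_F^2$ and $y_{j_t}\rho_{x_{j_t}}$ has mean $G_t$. Given also $j_t$, the mean of $\ell_{t,i}$ is $y_iy_{j_t}\kappa(x_i,x_{j_t})$. By Azuma's inequality and a union bound, except with probability $\varepsilon/8$, all the quantities

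$$\frac1R\sum_t\langle p_t,\ell_t\rangle-A,\qquad \frac1R\sum_t\ell_{t,i}-y_if(x_i),\qquad \operatorname{tr}\big((F-\bar G)\rho_{x_i}\big)$$

have absolute value at most $\gamma^2/24$.

For losses in $[-1,1]^M$, the regret bound for entropy regularization [15, Ch. 2] gives, for every $p\in\mathcal P$,

$$\sum_t\langle p_t-p,\ell_t\rangle\le2\sqrt{R\ln(1/\nu)}\le R\gamma^2/24.$$

Consequently $\sum_ip_iy_if(x_i)\ge A-\gamma^2/8\ge A/2$ for every $p\in\mathcal P$. Fewer than $\nu M$ documents can have $y_if(x_i)<A/2$, since otherwise the uniform distribution on them would lie in $\mathcal P$.

The matrix $F-\bar G$ is a combination of the $\rho_{x_i}$ whose coefficients have total absolute value at most 2. Hence $\|F-\bar G\|_F^2\le\gamma^2/12$. Since $\|\bar G\|_F\le\sqrt A$, we get $\|F\|_F\le2\sqrt A$.

So $w=F/(2\sqrt A)$ lies in the unit ball and has margin at least $\sqrt A/4\ge\gamma/8$ on all but $\nu M$ training documents. Apply Lemma 1 with $u=3\gamma/32$ and $\theta=\gamma/32$. Except with probability $\varepsilon/8$ over the sample, a new document has $yf(x)\ge2\sqrt A\,\gamma/16\ge\gamma^2/16$ with probability at least $1-\varepsilon/2$. For such a document, Hoeffding's inequality shows that the $R$ prediction shots give the wrong sign with probability at most $\varepsilon/8$. The four failure probabilities sum to less than $\varepsilon$. ∎

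## 4. Limits of the Amplitude Encoded Kernel

Theorem 1 spends about $\gamma^{-4}$ shots on each of about $D/\varepsilon$ documents. An adaptive learner might hope to dismiss easy documents cheaply, or to study only those relevant to the test document. The following datasets defeat both strategies.

### 4.1 A Family of Document Vectors

Set

$$\beta=8\gamma,\qquad m=\Big\lfloor\min\Big\{\frac{2^q}4,\frac1{16\beta}\Big\}\Big\rfloor,\qquad\eta=8\varepsilon\le\frac12.$$

Suppose $m\ge1$. Then $2m+2\le2^q$ and $m^2\ge cD$. For a real *score* $s$ and unit vectors $a,b\in\mathbb R^m$, define the unit vector

$$x(s,a,b)=\Big(\frac{\cos\beta s}{\sqrt2},\ \frac{\sin\beta s}{\sqrt2},\ \frac a2,\ \frac b2,\ 0,\dots,0\Big).$$

One can think of $s$ as the apparent sentiment of a review and of $(a,b)$ as its subject. A hidden matrix $U$ supplies a subject-dependent correction $a^TUb$ to the score.

Call $U\in\mathbb R^{m\times m}$ *admissible* if $\|U\|_F^2\le32m^2$. Let $W_U$ be the symmetric matrix with entries 1 in positions $(1,2)$ and $(2,1)$, blocks $2\beta U$ and $2\beta U^T$ between the $a$ and $b$ coordinates, and zeros elsewhere. For admissible $U$,

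$$\|W_U\|_F^2=2+8\beta^2\|U\|_F^2\le3,\qquad x^TW_Ux=\tfrac12\sin2\beta s+\beta\,a^TUb.$$

Since $|\frac12\sin2\beta s-\beta s|\le\frac23|\beta s|^3$, the matrix $W_U/2$ gives margin $\beta/8=\gamma$ to every document with

$$y(s+a^TUb)\ge\tfrac12\qquad\text{and}\qquad\beta^2|s|^3\le\tfrac38.\tag{2}$$

### 4.2 The Hard Datasets

For the rest of this section assume

$$\min\{2^q,1/\gamma\}\ge C_1\Lambda,\tag{3}$$

where $C_1$ is a sufficiently large absolute constant. In particular $m\ge16\Lambda$.

To generate a document, draw independently a uniform label $y$, uniform vectors $a,b\in\{\pm m^{-1/2}\}^m$, a flag $r\sim\mathrm{Bernoulli}(\eta)$, and $z\sim\mathcal N(0,1/\Lambda)$. The document is *rare* if $r=1$. Its score is

$$s=\begin{cases}y-a^TUb+z,&r=1,\\ 2\sqrt\Lambda\,y,&r=0.\end{cases}\tag{4}$$

Call the draw *regular* if $|a^TUb|\le\sqrt\Lambda$ and $|z|\le1/2$. A regular draw has $|s|\le2\sqrt\Lambda$ and satisfies (2), and we output $x(s,a,b)$. Otherwise we output $(1,y,0,\dots,0)/\sqrt2$, on which $W_U/2$ has margin $1/2$. For admissible $U$, the resulting distribution $\mathcal D_U$ has margin $\gamma$ and uniform labels.

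**Theorem 2.** Assume (3). Every kernel learner using

$$T\le\frac{cD}{\varepsilon\gamma^4\Lambda^6}$$

shots has error greater than $\varepsilon$ on $\mathcal D_U$ for some admissible $U$.

The proof has three steps. We first simplify the experiment. We then show that rare documents are expensive to find. Finally, we show that the shots spent on them cannot determine the correction for the test document.

### 4.3 Simplifying the Experiment

Give $U$ independent $\mathcal N(0,16)$ entries. We may assume that the learner uses exactly $T$ shots, each on two different documents. It touches at most $2T$ training documents, and untouched documents with the same label are interchangeable. The label sequence is independent of $U$, so the learner could generate it with its own coins. We may therefore supply a fixed list of $4T$ training documents, $2T$ with each label, and assign them in order of first use.

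Call the subjects *incoherent* if

$$|\langle a_i,a_j\rangle|,\ |\langle b_i,b_j\rangle|\le\sqrt{\Lambda/m}\qquad(0\le i<j\le4T).$$

Let $\mathcal G$ be the event that $U$ is admissible, all $4T+1$ draws are regular, and the subjects are incoherent. Chi-square, Gaussian and Hoeffding tail bounds give

$$\Pr(\mathcal G^c)\le e^{-m^2/8}+4(4T+1)e^{-\Lambda/32}+2(4T+1)^2e^{-\Lambda/2}\le\varepsilon/4.\tag{5}$$

The last step uses $T\le1/(\varepsilon\gamma^6)$ and the choice of $C_0$, which also gives $\ln(4T+1)\le\Lambda$.

Fix incoherent subjects and the learner's coins. On $\mathcal G$, a shot on $(i,j)$ has mean

$$\big(\tfrac12\cos\beta(s_i-s_j)+c_{ij}\big)^2,\qquad c_{ij}=\tfrac14\big(\langle a_i,a_j\rangle+\langle b_i,b_j\rangle\big),\qquad|c_{ij}|\le\tfrac18.$$

We modify this formula at large score differences so that uniform estimates hold. Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to 1 on $[-1,1]$ and to 0 outside $[-2,2]$. Define

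$$h(u)=1-(1-\cos\beta u)\,\chi\Big(\frac u{4\sqrt\Lambda}\Big),\qquad p_{ij}(u)=\big(\tfrac12h(u)+c_{ij}\big)^2.$$

In the *smoothed experiment*, all scores follow (4), no draw is replaced, and a shot has mean $p_{ij}(s_i-s_j)$. It agrees with the real experiment on $\mathcal G$.

The product rule gives $|1-h|\le C\gamma^2\Lambda$, $|h'|\le C\gamma^2\sqrt\Lambda$ and $|h''|\le C\gamma^2$. By (3), each $p=p_{ij}$ therefore takes values in $[1/10,1/2]$, and on all of $\mathbb R$,

$$\sup p-\inf p\le C\gamma^2\Lambda,\qquad|p'|\le C\gamma^2\sqrt\Lambda,\qquad|(\ln p)''|,\ |(\ln(1-p))''|\le C\gamma^2.\tag{6}$$

For Bernoulli means in this interval, the relative entropy is at most a constant times the squared difference of the means.

For $\sigma\in\{-1,0,1\}$, let $P_\sigma$ denote the smoothed experiment with test score

$$s_0=\sigma-a_0^TUb_0+z_0.$$

The cases $\sigma=\pm1$ describe a rare test document with label $\sigma$. The case $\sigma=0$ is an auxiliary midpoint, and $\mathbb E_0$ denotes expectation under it. The *transcript* $\tau$ is the list of outcomes. It determines all the learner's choices.

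### 4.4 Finding Rare Documents

Let $k=\lfloor c_1/(\gamma^4\Lambda^3)\rfloor$, where $c_1$ is a small absolute constant. We take $C_1$ large enough that $k\ge1$. Let $n_i$ be the number of shots involving document $i$, and put

$$Q=\sum_{i=1}^{4T}r_i\min\{n_i,k\}.$$

**Lemma 2.** $\mathbb E_0Q\le12\eta T$.

*Proof.* Fix $i\ge1$ and all hidden variables other than $r_i$. Stop the transcript just after the $k$th use of document $i$, or at time $T$ if there is no such use. Let $\mu_1$ and $\mu_0$ be its laws when $r_i=1$ and $r_i=0$.

Only shots involving $i$ contribute to $\ln(\mu_1/\mu_0)$. There are at most $k$ of them. By (6), each term has absolute value at most $C\gamma^2\Lambda$, and its conditional mean under $\mu_1$ is at most $C\gamma^4\Lambda^2$. For small $c_1$ these means sum to at most $1/2$, and Azuma's inequality gives

$$\mu_1\big(\ln(\mu_1/\mu_0)>1\big)\le\exp\Big(-\frac c{k\gamma^4\Lambda^2}\Big)\le e^{-\Lambda}.$$

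The stopped transcript determines $\min\{n_i,k\}$. Hence

$$\mathbb E_{\mu_1}\min\{n_i,k\}\le e\,\mathbb E_{\mu_0}\min\{n_i,k\}+ke^{-\Lambda}.$$

Average over the other hidden variables and use $\Pr(r_i=0)\ge1/2$. This gives

$$\mathbb E_0\big[r_i\min\{n_i,k\}\big]\le2e\eta\,\mathbb E_0n_i+\eta ke^{-\Lambda}.$$

Now sum over $i$, using $\sum_in_i\le2T$ and $4ke^{-\Lambda}\le1$. ∎

### 4.5 Hiding the Test Label

A change in the test label can be concealed by moving $U$ in the direction $a_0b_0^T$. This slightly disturbs the score of every rare training document. For heavily measured documents, we cancel the disturbance by moving $z_i$. For the others, we compare two opposite moves, so that the first-order effects cancel.

**Lemma 3.** If the constant $c$ in Theorem 2 is small enough, then $\sum_\tau\sqrt{P_1(\tau)P_{-1}(\tau)}\ge0.9$.

*Proof.* Let $\omega=(U,z_0,\dots,z_{4T})$, with Gaussian density $\varphi$, and let $r$ be the vector of training flags. Write $s=s(\omega,r)$ for the vector of scores when $\sigma=0$. Write $L(\tau\mid s)$ for the probability of $\tau$ given the scores. Put

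$$\lambda_i=\langle a_i,a_0\rangle\langle b_i,b_0\rangle,\qquad\text{so that}\quad|\lambda_i|\le\lambda:=\Lambda/m\quad(i\ge1).$$

For a set $S$ of training documents, let $g^S_i=\lambda_i$ if $i$ is a rare training document outside $S$. Let all other coordinates of $g^S$, including coordinate 0, be zero.

*Change of variables.* For each fixed $(\tau,r)$, let

$$H=\{i\ge1:\ r_i=1,\ n_i\ge k\}.$$

Let $v$ be the displacement of $\omega$ that adds $a_0b_0^T$ to $U$ and adds $\lambda_i$ to $z_i$ for each $i\in H$. Since $v$ depends only on $(\tau,r)$, the substitution $\omega\mapsto\omega+\sigma v$ is an ordinary translation in the integral over $\omega$. It cancels $\sigma$ in the test score and leaves the scores in $H$ unchanged. It subtracts $\sigma\lambda_i$ from the score of every other rare training document. Thus

$$P_\sigma(\tau)=\sum_r\Pr(r)\int\varphi(\omega+\sigma v)\,L(\tau\mid s-\sigma g^H)\,d\omega.$$

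The Gaussian density satisfies

$$\sqrt{\varphi(\omega+v)\varphi(\omega-v)}=\varphi(\omega)e^{-V/2},\qquad V=\frac1{16}+\Lambda\sum_{i\in H}\lambda_i^2.$$

Define

$$\Delta^S=2\ln L(\tau\mid s)-\ln L(\tau\mid s-g^S)-\ln L(\tau\mid s+g^S).$$

Apply Cauchy–Schwarz in $(r,\omega)$ and then sum over $\tau$. We obtain

$$\sum_\tau\sqrt{P_1(\tau)P_{-1}(\tau)}\ \ge\ \mathbb E_0\,e^{-(V+\Delta^H)/2}.\tag{7}$$

*The Gaussian term.* Put $Q_0=1200\eta T$ and $B=\lambda^2\gamma^4\Lambda^4Q_0$. By Lemma 2 and Markov's inequality, $Q\le Q_0$ with probability at least $0.99$. In that event $|H|\le Q_0/k$. Since $1/k\le C\gamma^4\Lambda^3$,

$$V\le\tfrac1{16}+\Lambda\lambda^2Q_0/k\le\tfrac1{16}+CB.$$

*The likelihood term.* The set $H$ depends on the outcomes, so we bound all its possible values together. Condition on $(\omega,r)$ and fix $S$. Then $\Delta^S$ is a sum with one term per shot. Each term is, up to sign, a second difference of $\ln p_{ij}$ or $\ln(1-p_{ij})$ with step at most $2\lambda$. By (6), its absolute value is at most $C\gamma^2\lambda^2$. Its mean given earlier outcomes is the sum of two Bernoulli relative entropies, and is at most $C\gamma^4\Lambda\lambda^2$.

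Call a shot *marked* if it is among the first $k$ uses of some rare training document. Given $r$, this is determined before the outcome of the shot. Let $\widetilde\Delta^S$ be the sum of the terms of $\Delta^S$ over the first $\lfloor Q_0\rfloor$ marked shots, or over all marked shots if there are fewer.

There are at most $(4T+1)^{Q_0/k}\le e^{\Lambda Q_0/k}$ sets with $|S|\le Q_0/k$. By Azuma's inequality and a union bound, with probability at least $0.99$ they all satisfy

$$\widetilde\Delta^S\le C\gamma^4\Lambda\lambda^2Q_0+C\gamma^2\lambda^2\sqrt{Q_0\Big(1+\frac{\Lambda Q_0}k\Big)}\le C\big(B+\sqrt B\big).$$

A shot contributes to $\Delta^H$ only if it involves a rare training document outside $H$. Such a document is used fewer than $k$ times, so the shot is marked. There are at most $Q$ marked shots. Hence $\Delta^H=\widetilde\Delta^H$ whenever $Q\le Q_0$.

*Combining the bounds.* With probability at least $0.98$,

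$$V+\Delta^H\le\tfrac1{16}+C\big(B+\sqrt B\big),\qquad B=\frac{9600\,\varepsilon\gamma^4\Lambda^6\,T}{m^2}.$$

Since $m^2$ is at least a constant multiple of $D$, a small enough constant in Theorem 2 makes this bound at most $1/8$. The right side of (7) is then at least $0.98\,e^{-1/16}>0.9$. ∎

*Proof of Theorem 2.* By Lemma 3, the transcript laws under $P_1$ and $P_{-1}$ have total variation distance at most $\sqrt{1-0.9^2}<1/2$. So in the smoothed experiment, a rare test document is misclassified with probability at least $1/4$. This holds for all incoherent subjects and all values of the learner's coins.

The test document is rare with probability $\eta$, independently of the subjects. By (5), the probability in the real experiment that $\mathcal G$ holds and the prediction is wrong is at least

$$\Big(1-\frac\varepsilon4\Big)\frac\eta4-\frac\varepsilon4>\varepsilon.$$

On $\mathcal G$ the matrix $U$ is admissible. Therefore some admissible $U$ gives error greater than $\varepsilon$. ∎

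## 5. Direct Measurement Approach

In these datasets, changing a score by a constant moves the state by about $\gamma$, but moves a kernel value by only about $\gamma^2$. This suggests measuring the states themselves. Learning from classical records of states is an established idea [16], and the issue here is its cost. Reconstructing each state to trace distance $\gamma$ would take about $2^q/\gamma^2$ shots per document. We show that about $2^q+\gamma^{-2}$ suffice to preserve the margin, because the reconstruction error points in a random direction.

### 5.1 Classifying Coarse Reconstructions

We use the following result of Guţă, Kahn, Kueng, and Tropp [17, Theorem 2 of the arXiv version]. Measure $R$ copies of a pure state $\rho_x$ on $\mathbb C^N$ in independent Haar-random bases. Form the least-squares estimate, and let $\hat\rho$ be the nearest density matrix in Frobenius norm. Then

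$$\Pr\big(\|\hat\rho-\rho_x\|_1\ge t\big)\le\exp\big(2.2N-Rt^2/480\big).\tag{8}$$

Our learner takes

$$\delta=\frac\varepsilon{8M},\qquad R=\big\lceil C(N+\gamma^{-2})\ln^2(N/\delta)\big\rceil.$$

It replaces each of $M$ training documents by a top eigenvector $\hat x$ of its estimate $\hat\rho$, breaking ties uniformly at random. It trains a classical hard-margin SVM on the matrices $\rho_{\hat x}$. It then reconstructs the test document in the same way and applies the SVM.

**Theorem 3.** On every distribution with margin $\gamma$, this direct learner has error at most $\varepsilon$. It measures one copy at a time on $q$ qubits, and uses $\tilde O\big(D(2^q+\gamma^{-2})/\varepsilon\big)$ shots.

*Proof.* The number of shots is $(M+1)R$. Let $W$ witness the margin, and fix a document $(x,y)$. Choose the phase of $\hat x$ so that

$$\hat x=\sqrt{1-\alpha}\,x+\sqrt\alpha\,\xi,\qquad\xi\perp x,\quad\|\xi\|=1.$$

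The matrix $\rho_{\hat x}$ is a nearest rank-one projector to $\hat\rho$ in Frobenius norm. Hence

$$\sqrt{2\alpha}=\|\rho_{\hat x}-\rho_x\|_F\le2\|\hat\rho-\rho_x\|_1.$$

By (8), except with probability $\delta$,

$$\alpha\le CN\ln(N/\delta)/R\le1/4.$$

The reconstruction commutes with unitary changes of basis. So $\xi$ is uniform on the unit sphere of $x^\perp$. Except with probability $\delta$, every coordinate of $\xi$ in an eigenbasis of $W$ has squared modulus at most $C\ln(N/\delta)/N$. Since $\|W\|_F\le1$, the same bound holds for $\|W\xi\|^2$. Therefore

$$\big|\hat x^*W\hat x-(1-\alpha)\,x^*Wx\big|\le3\sqrt\alpha\,\|W\xi\|\le\frac{C\ln(N/\delta)}{\sqrt R}\le\frac\gamma4,$$

and $y\,\hat x^*W\hat x\ge\gamma/2$.

Except with probability $2\delta M=\varepsilon/4$, this holds for all training documents, and the SVM finds a classifier of norm at most 1 with margin $\gamma/2$ on them. The reconstructed training and test documents are independent and identically distributed. Apply Lemma 1 to them with $u=\gamma/3$ and $\theta=\gamma/6$. The error is at most $\varepsilon/4+\varepsilon/8+\varepsilon/2<\varepsilon$. ∎

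### 5.2 Limits of Direct Measurement

Call a direct learner *two-stage* if it requests all its copies of training documents before it has any access to the test document. The learner above is of this kind.

**Theorem 4.** Let $q\ge2$ and $\gamma\le1/128$. Every two-stage direct learner using $T\le cD/(\varepsilon\gamma^2)$ training shots has error greater than $\varepsilon$ on some distribution of real vectors with margin $\gamma$. This holds even if it measures copies jointly and is afterwards given the test vector exactly.

*Proof.* Use the vectors of Section 4.1, with $U$ uniform in $\{\pm1\}^{m\times m}$. Every such $U$ is admissible. For each document, draw independently a uniform label $y$, a uniform *cell* $(j,l)$, a uniform sign, and a flag $r\sim\mathrm{Bernoulli}(\eta)$. Put $a=\pm e_j$ with that sign, and $b=e_l$. Set $s=0$ if $r=1$ and $a^TUb=y$, and set $s=2y$ otherwise. Condition (2) holds, so the margin is $\gamma$.

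With probability $\eta/2=4\varepsilon$, the test score is zero. Given this event, the cell and sign are uniform and independent of $U$, and predicting the label amounts to guessing $U_{jl}$. It suffices to show that this guess is wrong with probability greater than $1/4$, on average over cells.

Reveal $(a,b,y)$ for all training documents. These values are independent of $U$ and of the flags. Fix a cell, and stop the learner if it asks for more than $n=100T/m^2$ copies from that cell. In any complete run, at most 1% of the cells exceed this limit. So stopping changes the average guessing error by at most $0.01$.

Fix either value of $U_{jl}$, and compare with a reference experiment in which every training document in the cell has score $2y$. In the reference experiment, the flags in this cell are independent of everything the learner sees. The number of copies it requests from flagged documents in the cell thus has mean at most $\eta n$. It exceeds $K=100\eta n$ with probability at most $0.01$.

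A document whose state differs between the two experiments must be flagged. Its two states have inner product

$$\langle x(0,a,b),x(2y,a,b)\rangle=\cos^2\beta.$$

Each such pair is the image, under an isometry, of one fixed pair of qubit states with this inner product. Until the count exceeds $K$, the two experiments can therefore be run by one quantum procedure supplied with $\lfloor K\rfloor$ copies of one or the other qubit state. These two supplies have trace distance

$$\sqrt{1-\cos^{4\lfloor K\rfloor}\beta}\le\sqrt{2K\beta^2}.$$

So the probability of either guess differs from its value in the reference experiment by at most $0.01+\sqrt{2K\beta^2}$. This is at most $0.1$ for small $c$, since $K=10^4\eta T/m^2$.

The reference experiment is the same for both values of $U_{jl}$. The stopped learner therefore guesses wrongly with probability at least $0.4$. The original learner does so with average probability at least $0.39>1/4$. ∎

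## 6. Classification Results

Table 1 collects the bounds. Each method uses the same $q$-qubit encoded states.

**Table 1.** Worst-case shots for test error $\varepsilon$ at margin $\gamma$, where $D=\min\{4^q,\gamma^{-2}\}$.

| Measurement | Sufficient | Necessary | Scope of the lower bound |
|---|---|---|---|
| Kernel circuit | $O\big(D\Lambda^2/(\varepsilon\gamma^4)\big)$ | $\Omega\big(D/(\varepsilon\gamma^4\Lambda^6)\big)$ | All adaptive learners, under (3) |
| Direct, with $2^q\le\gamma^{-2}$ | $\tilde O\big(D/(\varepsilon\gamma^2)\big)$ | $\Omega\big(D/(\varepsilon\gamma^2)\big)$ | Two-stage learners, for $q\ge2$ and $\gamma\le1/128$ |

Ignoring logarithms and keeping the margin fixed, each extra qubit multiplies the optimal kernel cost by four until $q$ reaches $\log_2(1/\gamma)$. From then on, the cost is $\tilde\Theta(1/(\varepsilon\gamma^6))$, whatever the size of the vocabulary or embedding.

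When (3) holds and $2^q\le\gamma^{-2}$, the learner of Theorem 3 improves on the worst-case cost of every kernel learner by a factor of $\tilde\Omega(\gamma^{-2})$. For example, with $\log_2(1/\gamma)\le q\le2\log_2(1/\gamma)$, its cost is $\tilde O(1/(\varepsilon\gamma^4))$.

## 7. Discussion

Earlier shot bounds mostly concern different goals. Gentinetta et al. [7] approximate the exact decision function within $\varepsilon'$ using $O(M^{4.67}/\varepsilon'^2)$ shots. Under an empirically motivated assumption, they also obtain $O(\min\{M^2/\varepsilon'^6,1/\varepsilon'^{10}\})$. These exponents should not be compared directly with ours, since low test error does not require reproducing one particular SVM. However, these methods and those of [8–11] are kernel learners when run with the circuit of Section 2.3. Theorem 2 applies to all of them, and to any later scheme for allocating the same shots.

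Theorem 1 is mainly an adaptation of [13], and Lemma 1 is standard. The new results are the matching lower bound and the resulting separation from direct measurement, together with the optimal rate for the latter. Lower bounds for learning from exact kernel entries appear in [18], but exact entries carry no shot noise.

Several ideas in the lower bounds have precedents. Placing the difficult examples on a set of probability about $\varepsilon$ is the classical device of [19]. Lemma 2 is related to bounds for finding rare biased coins [20, 21]. Those bounds treat independent coins flipped one at a time, whereas each shot here involves two documents, and the rare documents share the unknown $U$. The use of opposite shifts in Lemma 3 is borrowed from statistical mechanics [22, 23]. Theorem 4 follows Assouad's method of testing one sign at a time.

The results have limits. They are worst-case statements with unoptimized constants, and the hard documents are synthetic vectors. They do not establish a higher accuracy than 62% on the review collections of [3]. The lower bounds also treat state preparation as a black box. A program holding the classical embeddings can compute their amplitude kernel without a quantum device, so no advantage over classical text classification is claimed. Finally, the kernel model retains only the usual one-bit outcome, and neither model covers coherent repetition of circuits, as in the amplitude estimation used by [12].

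## 8. Conclusions and Further Work

Under the mild condition (3), the cost of classifying amplitude encoded documents through a quantum kernel is $\tilde\Theta(\min\{4^q,\gamma^{-2}\}/(\varepsilon\gamma^4))$ shots. Better allocation of those shots can improve this worst-case rate by logarithmic factors at most. For encodings with $2^q\le\gamma^{-2}$, changing the measurement saves a factor of about $\gamma^{-2}$ without adding qubits.

Several questions remain. The logarithmic gap between Theorems 1 and 2 is open, as is the optimal direct cost when $2^q>\gamma^{-2}$. Haar-random measurements are expensive in gates, so it would be useful to obtain Theorem 3 with shallow circuits. Experiments are also needed to measure the margins of real review embeddings, and to see at what scale the predicted savings appear.

## References

[1] R. Lorenz, A. Pearson, K. Meichanetzidis, D. Kartsaklis, and B. Coecke, "QNLP in practice: Running compositional models of meaning on a quantum computer," arXiv:2102.12846.

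[2] D. Widdows et al., "Near-term advances in quantum natural language processing," arXiv:2206.02171.

[3] A. Alexander and D. Widdows, "Quantum text encoding for classification tasks," *IEEE/ACM Symposium on Edge Computing*, 2022, pp. 355–361. arXiv:2301.03715.

[4] V. Havlíček et al., "Supervised learning with quantum-enhanced feature spaces," *Nature* 567, 2019.

[5] H. Zhao et al., "Exponential quantum advantage in processing massive classical data," arXiv:2604.07639.

[6] Y. Liu, S. Arunachalam, and K. Temme, "A rigorous and robust quantum speed-up in supervised machine learning," *Nature Physics* 17, 2021.

[7] G. Gentinetta, A. Thomsen, D. Sutter, and S. Woerner, "The complexity of quantum support vector machines," *Quantum* 8, 1225, 2024.

[8] A. Shastry, A. Jayakumar, A. Patel, and C. Bhattacharyya, "Shot-frugal and robust quantum kernel classifiers," arXiv:2210.06971.

[9] A. Miroszewski, "Adaptive measurement allocation for learning kernelized SVMs under noisy observations," arXiv:2605.22275.

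[10] J. Xu, C. Li, D. Zeng, J. Paisley, and Q. Zhao, "AQKA: Active quantum kernel acquisition under a shot budget," arXiv:2605.14672.

[11] D. T. Do and D. T. Nguyen, "Adaptive low-rank quantum kernel acquisition under finite-shot measurements: Perturbation guarantees for QSVMs," arXiv:2611.03777.

[12] E. Gil-Fuster, S. Shin, S. Jerbi, J. Eisert, and M. J. Kramer, "Optimal algorithmic complexity of inference in quantum kernel methods," arXiv:2604.15214.

[13] K. L. Clarkson, E. Hazan, and D. P. Woodruff, "Sublinear optimization for machine learning," *Journal of the ACM* 59, 2012. arXiv:1010.4408.

[14] A. Cotter, S. Shalev-Shwartz, and N. Srebro, "The kernelized stochastic batch perceptron," *ICML*, 2012.

[15] S. Shalev-Shwartz, "Online learning and online convex optimization," *Foundations and Trends in Machine Learning* 4, 2012.

[16] H.-Y. Huang et al., "Power of data in quantum machine learning," *Nature Communications* 12, 2021.

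[17] M. Guţă, J. Kahn, R. Kueng, and J. A. Tropp, "Fast state tomography with optimal error bounds," *Journal of Physics A* 53, 2020. arXiv:1809.11162.

[18] N. Cesa-Bianchi, Y. Mansour, and O. Shamir, "On the complexity of learning with kernels," *COLT*, 2015.

[19] A. Ehrenfeucht, D. Haussler, M. Kearns, and L. Valiant, "A general lower bound on the number of examples needed for learning," *Information and Computation* 82, 1989.

[20] K. Jamieson, D. Haas, and B. Recht, "On the detection of mixture distributions with applications to the most biased coin problem," arXiv:1603.08037.

[21] J. C. H. Lee and P. Valiant, "Uncertainty about uncertainty: Optimal adaptive algorithms for estimating mixtures of unknown coins," arXiv:1904.09228.

[22] C.-E. Pfister, "On the symmetry of the Gibbs states in two dimensional lattice systems," *Communications in Mathematical Physics* 79, 1981.

[23] T. Richthammer, "Translation-invariance of two-dimensional Gibbsian point processes," *Communications in Mathematical Physics* 274, 2007.
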